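# Lattices of cardinals below the continuum, and factorizations of the reals under dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivine proved two consistency results about sets of reals in ZF + DC, using two different realizability models. We obtain both in one explicit submodel of a Cohen extension. We replace his Boolean algebra by an arbitrary distributive lattice, replace DC by $\mathsf{DC}_\lambda$ together with well-ordered choice, and classify all subsets of the set constructed. We then determine when the surjections onto $\mathbb R$ in Krivine's theorems can be bijections. In the first theorem this is possible exactly for finite Boolean algebras. In the second it is impossible.

## 1. Introduction

We write $Y\le Z$ if $Y$ injects into $Z$, and $Y\le^*Z$ if a subset of $Z$ maps onto $Y$. We write $Y\approx Z$ for equipotence, and $Y\equiv^*Z$ for $Y\le^*Z\le^*Y$. We identify $\mathbb R$ with $2^\omega$. The axiom of choice for well-orderable families is $\mathsf{AC}_{\rm WO}$. All lattices have bounds $0\ne1$.

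Let $L$ be a lattice. For a family $(X_b)_{b\in L}$ and $D\subseteq L$, put $X_D=\bigcup_{c\in D}X_c$. An *$L$-family* is a family of sets of reals satisfying the following conditions.

- **(F1)** $X_0=\{0\}$, $\;X_b\cap X_c=X_{b\wedge c}$, and $X_b\times X_c\approx X_{b\vee c}$.
- **(F2)** If $X_b\le^*\theta\times X_D$ for some ordinal $\theta$, then $b\le c$ for some $c\in D$.

Taking $D=\{0\}$ shows that $X_b$ is not well-orderable when $b\ne0$.

### Previous results

Krivine [8] proved that each of the following statements is consistent with ZF + DC.

- **(K1)** For the countable atomless Boolean algebra, there are sets of reals $X_b$ satisfying (F1), and (F2) without the factor $\theta$, such that $\mathbb R\le^*X_1$. Moreover, $X_b$ is uncountable for $b\neq0$, and $X_b\sqcup X_c$ does not map onto $X_b\times X_c$ for disjoint nonzero $b,c$.
- **(K2)** There is an uncountable $X\subseteq\mathbb R$ with $X\times X\approx X$, $\;\omega_1\not\le^*X$, and $X\times\omega_1\le\mathbb R\le^*X\times\omega_1$. It carries a linear order whose proper initial segments are countable.

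Karagila [7] reproved (K1) by a symmetric extension, with the algebra $\mathcal P(\omega)$ and with $\mathsf{AC}_{\rm WO}$. He also showed how to obtain $\mathsf{DC}_\kappa$ in constructions of this kind. He reports that his method fails for (K2), although a later result of Krivine implies that the realizability model is equivalent to some symmetric extension. Fontanella and Krivine obtained $\mathsf{AC}_{\rm WO}$ in realizability models of this type; see [9].

Arbitrary partial orders embed into the cardinals in models of $\mathsf{DC}_\kappa$ (Karagila [6]), and so do doubly ordered sets (Shen and Zhou [13]). These embedding theorems do not prescribe products, infima, or the remaining cardinals below the embedded ones.

### New results

**Theorem A.** *Let $V$ be a countable transitive model of ZFC + GCH. In $V$, let $\lambda$ be an infinite regular cardinal and $L$ a distributive lattice of size at most $\lambda$. There is a transitive model $N\supseteq V$ of $\mathsf{ZF}+\mathsf{DC}_\lambda+\mathsf{AC}_{\rm WO}$, contained in an extension of $V$ by $\lambda^+$ Cohen reals, in which there is an $L$-family with the following properties, where $X=X_1$.*

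1. *$X$ has a linear order whose proper initial segments have size at most $\lambda$, and $\lambda^+\not\le^*X$.*
2. *$X\times\lambda^+\le\mathbb R\le^*X\times\lambda^+$.*
3. *Suppose $Z$ is any set with $Z\le X_b$ and $Z\le X_c$. Then $Z\le X_{b\wedge c}$ if $b\wedge c\ne0$, and $Z\le\lambda$ otherwise.*
4. *For every nonempty $Z\subseteq X$ there is a unique nonempty downward closed $D\subseteq L$ with $\lambda\times Z\equiv^*\lambda\times X_D$.*

Clauses 1 and 2 extend (K2) to every regular $\lambda$. Clause 3 says that nonzero meets become infima in the class of all cardinals. By clause 4 and (F2), the nonempty subsets of $X$, compared by surjections up to a factor $\lambda$, form exactly the lattice of nonempty down-sets of $L$.

Theorem A gives (K1) and (K2) in a single model. Take $\lambda=\omega$ and let $L$ be the countable atomless Boolean algebra. Then $X$ witnesses (K2). Fix an ultrafilter $\mathcal U$ on $L$. Put $X'_b=X_b\times\omega_1$ for $b\in\mathcal U$, and $X'_b=X_b\times\{0\}$ otherwise. Coded as sets of reals, the $X'_b$ witness (K1), by (F1), (F2) and clause 2.

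In (K1), the set $X_1$ only maps onto $\mathbb R$. The next theorem decides when it can be $\mathbb R$ itself.

**Theorem B.**

(a) *For every finite distributive lattice $L$, the theory ZF + DC + "there is an $L$-family with $X_1=\mathbb R$" is consistent relative to ZF.*

(b) *$(\mathsf{ZF}+\mathsf{AC}_\omega)$ Let $B$ be an infinite Boolean algebra. Suppose that $X_b\times X_c\approx X_{b\vee c}$ for all $b,c\in B$, and that $X_1\approx\mathbb R$. Then $\mathbb R\le^*X_b$ for some $b\ne1$. In particular, no $B$-family has $X_1=\mathbb R$.*

For example, it is consistent with DC that $\mathbb R\approx Y\times Z$, where $Y^2\approx Y$, $Z^2\approx Z$, and neither factor maps onto the other.

**Theorem C.** *$(\mathsf{ZF}+\mathsf{AC}_\omega)$ If $\mathbb R\le X\times\theta$ for a set $X$ and an ordinal $\theta$, then $\mathbb R$ is well-orderable or $\omega_1\le^*X$.*

The set $X$ in (K2) is a non-well-orderable set of reals. Hence the surjection in (K2) can never be replaced by a bijection.

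To my knowledge, Theorems A–C are new. We use standard facts about forcing and relative constructibility from [5]. Countable transitive models can be eliminated from the consistency statements in the usual way.

## 2. A homogeneous monoid action

For Theorem A we need a very homogeneous structure of size $\lambda^+$ in which every subset of size $\lambda$ is enumerated by a single element. Lemmas 1 and 2 are proved in $V$, where $\lambda^{<\lambda}=\lambda$.

**Lemma 1.** *There are a monoid $M$ of size $\lambda$, with set of non-units $J$, and subgroups $H_b$ $(b\in L)$ of its group of units, such that:*

- **(M1)** *$mn=mn'$ implies $n=n'$. For all $m,n$, either $m\in nM$ or $n\in mM$.*
- **(M2)** *$J$ is a nonempty two-sided ideal. For all $j\in J$ and $m\in M$ there is $j'\in J$ with $j'm=j$.*
- **(M3)** *$H_1=\{\mathrm{id}\}$, $\;H_{b\vee c}=H_b\cap H_c$, and $H_bm=mH_b$ for all $m\in M$.*
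- **(M4)** *If $b\not\le c$ and $j\in J$, then $\{h\in H_c:hj=j\}$ meets infinitely many left cosets of $H_b$.*
- **(M5)** *If a system of fewer than $\lambda$ equations $xm_\xi=j_\xi$ is finitely solvable in $J$, then it is solvable in $J$.*

*Proof.* First we obtain (M1)–(M4) for the algebra $B^*$ of clopen subsets of $2^\omega$, with no restriction on size. Let $\Gamma$ be the additive group of functions $2^\omega\to\mathbb Z$, and let $\Gamma_b$ consist of those vanishing on $b$. Let $M^*$ be the monoid, under composition, of the maps
$$(f,k):\mathbb Q\times\Gamma\to\mathbb Q\times\Gamma,\qquad (q,g)\mapsto(f(q),\,g+k(q)).$$
Here $k:\mathbb Q\to\Gamma$ is arbitrary, and $f$ is an order isomorphism from $\mathbb Q$ onto $\mathbb Q$ or onto an interval $(-\infty,p)$ with $p\in\mathbb Q$. The units are the maps with $f$ onto $\mathbb Q$. Write $m=(f_m,k_m)$, and put $H_b=\{(\mathrm{id},k):\operatorname{ran}k\subseteq\Gamma_b\}$.

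All these maps are injective. If $\operatorname{ran}f_m\subseteq\operatorname{ran}f_n$, then $n^{-1}\circ m\in M^*$. This proves (M1).

The non-units clearly form a nonempty ideal. For the rest of (M2), take $j'=jm^{-1}$ if $m$ is a unit. Otherwise let $\operatorname{ran}f_m=(-\infty,q)$ and $\operatorname{ran}f_j=(-\infty,p)$. Define $j'$ to be $j\circ m^{-1}$ on $(-\infty,q)\times\Gamma$. Extend it using an order isomorphism $[q,\infty)\to[p,p+1)$ and the identity on $\Gamma$.

For (M3), note that $\Gamma_1=0$, that $\Gamma_{b\vee c}=\Gamma_b\cap\Gamma_c$, and that
$$(\mathrm{id},k)\,m=m\,(\mathrm{id},k\circ f_m).$$
As $k$ ranges over the functions $\mathbb Q\to\Gamma_b$, so does $k\circ f_m$.

For (M4), use the elements $(\mathrm{id},k_i)$, $i\in\omega$, where $k_i$ is zero on $\operatorname{ran}f_j$ and elsewhere has the constant value $i\cdot\chi_{b\setminus c}$.

Now regard $(M^*,B^*)$, with the relation "$m\in H_b$", as a structure in a finite language. Properties (M1)–(M4) are expressed by first-order sentences, infinitely many in the case of (M4). Let $(M,B)$ be an elementarily equivalent structure that is countable if $\lambda=\omega$, and saturated of size $\lambda$ otherwise. Such a structure exists because $\lambda^{<\lambda}=\lambda$ [1]. Property (M5) is trivial for $\lambda=\omega$, and follows from saturation otherwise.

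In both cases $B$ is a saturated atomless Boolean algebra of size $\lambda$. It therefore embeds every nontrivial Boolean algebra of size at most $\lambda$. Hence $L$ embeds in $B$ with its bounds preserved. Keep only the groups $H_b$ with $b\in L$. ∎

The next construction follows the pattern of the two-cardinal theorems of Vaught and Chang; see [1].

**Lemma 2.** *There is a right $M$-set $U$ of size $\lambda^+$ such that:*

- **(U1)** *$um=un$ implies $m=n$.*
- **(U2)** *For all $u,v$, either $u\in vM$ or $v\in uM$.*
- **(U3)** *For all $u\in U$ and $m\in M$ there is $v\in U$ with $vm=u$.*

*Proof.* The $M$-set $J$ satisfies (U1)–(U3). Let $U'$ be any nonempty $M$-set of size at most $\lambda$ satisfying (U1) and (U2). We show that $U'$ embeds properly into $J$.

The relation $u\in vM$ is a total preorder on $U'$. Choose an increasing cofinal sequence $(u_\xi)_{\xi<\mu}$ with $\mu\le\lambda$. For $\xi\le\eta$ write $u_\xi=u_\eta m_{\eta\xi}$. By (U1), $m_{\eta\xi}m_{\xi\zeta}=m_{\eta\zeta}$ whenever $\zeta\le\xi\le\eta$.

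Recursively choose $x_\eta\in J$ with $x_\eta m_{\eta\xi}=x_\xi$ for all $\xi<\eta$. This is possible by (M5): in a finite subsystem, the equation with the largest $\xi$ implies the others, and it is solvable by (M2). The rule $u_\xi m\mapsto x_\xi m$ defines an embedding $U'\to J$. Compose it with left multiplication by some $j\in J$. By (M1), the result is an embedding that omits $j$.

Thus $U'$ has a proper extension isomorphic to $J$. Starting from $J$, iterate this $\lambda^+$ times, taking unions at limits. Properties (U1)–(U3) are preserved by unions of chains. ∎

Write $u\preceq v$ for $u\in vM$, and $\prec$ for the strict part of this total preorder. By (U1) and (M2), $u\prec v$ if and only if $u\in vJ$.

Every $S\subseteq U$ of size at most $\lambda$ has a strict upper bound, namely any element outside $SM$. This remains true in cardinal-preserving forcing extensions.

Since $V$ is countable, $U$ is countable from the outside. In Sections 2–4, an *automorphism* means an automorphism of the $M$-set $U$ in the real world. It need not belong to $V$.

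**Lemma 3.**

(a) *For all $u,v\in U$, some automorphism sends $u$ to $v$.*

(b) *If $z\prec v$ and $z\preceq w$, there is an automorphism $\pi$ with $\pi z=z$ and $\pi w\prec v$. Consequently $w\prec\pi^{-1}v$.*

*Proof.* (a) The isomorphisms $uM\to vM$, $um\mapsto vm$, form a back-and-forth system. Indeed, if $u'\notin uM$, then $u=u'n$ for some $n$. Choose $v'$ with $v'n=v$. Then $u'm\mapsto v'm$ extends the given map. The other direction is symmetric.

(b) Write $z=vj=wm$ with $j\in J$, and choose $j'\in J$ with $j'm=j$. By (a), take $\pi$ with $\pi w=vj'$. Then $\pi z=vj'm=z$. ∎

## 3. The model for Theorem A

Let $L^+=L\setminus\{0\}$. For $u\in U$ and $b\in L^+$, call $[u]_b=(b,uH_b)$ a *point of sort $b$*, with *representative* $u$. Let $A$ be the set of all points, and put
$$A_u=\{[v]_b:v\preceq u,\ b\in L^+\}.$$
All representatives of a point are $\preceq$-equivalent. Each $A_u$ has size $\lambda$, and there are $\lambda^+$ points of each sort. Automorphisms act by $\pi[u]_b=[\pi u]_b$. If $\pi z=z$, then $\pi$ fixes $A_z$ pointwise.

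First add $\lambda^+$ Cohen reals to $V$, obtaining $W$. Then $W\models 2^{\aleph_0}=\lambda^{\aleph_0}=\lambda^+$.

Next let $\mathbb P$ be the poset of finite partial functions $A\times\omega\to2$, and let $G$ be $\mathbb P$-generic over $W$. It adds Cohen reals $r_a$ for $a\in A$. For a finite tuple $\bar a$ of points, $r_{\bar a}$ denotes the corresponding tuple of reals. Define
$$e_u:M\times L^+\to\mathbb R,\qquad e_u(m,b)=r_{[um]_b},\qquad E=\{e_u:u\in U\}.$$
Our model is
$$N=W(E)=\bigcup_\alpha \mathrm L\big(W_\alpha\cup\operatorname{trcl}\{E\}\big),$$
computed in $W[G]$. It is the least transitive model of ZF that includes $W$ and contains $E$; see [2].

Say that $x$ is *definable over $y$* if it is definable in $N$ from $E$, $y$ and elements of $W$. Every element of $N$ is definable over finitely many members of $\operatorname{trcl}(E)$. If $u\preceq v$, then $e_u$ is definable over $e_v$. Hence every element of $N$ is definable over a single $e_u$.

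By reflection, there is a class function $\Phi$, definable in $N$ from $E$, such that the sets definable over $e_u$ are exactly the sets $\Phi(e_u,s)$ with $s\in W$.

Automorphisms act on $\mathbb P$ by $(\pi p)(\pi a,n)=p(a,n)$. Let $\operatorname{supp}p$ be the finite set of points mentioned by $p$. We will use the following observation:

> **(†)** If $\pi$ fixes $\operatorname{supp}p\cap\operatorname{supp}\pi p$ pointwise, then $p$ and $\pi p$ are compatible.

**Lemma 4 (symmetry).** *Let $\pi$ be an automorphism, let $\bar u,\bar a$ be finite tuples from $U$ and $A$, and let $s\in W$. Then*
$$p\Vdash\varphi^N(\dot E,\dot e_{\bar u},\dot r_{\bar a},\check s)\iff \pi p\Vdash\varphi^N(\dot E,\dot e_{\pi\bar u},\dot r_{\pi\bar a},\check s).$$

*Proof.* Suppose the left side holds and some $q\le\pi p$ forces the negation of the formula on the right. Choose a filter $G'\ni\pi^{-1}q$ that meets both $D$ and $\pi^{-1}D$ for every dense $D\in W$. There are only countably many such sets.

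Both $G'$ and $\pi G'$ are $W$-generic. Moreover $r_a^{G'}=r_{\pi a}^{\pi G'}$ and $e_u^{G'}=e_{\pi u}^{\pi G'}$. So the two filters give the same $E$, the same $N$, and the same parameters in $\varphi$. This is a contradiction. For the converse use $\pi^{-1}$. ∎

**Lemma 5.** *$N$ is closed under $\lambda$-sequences in $W[G]$, and satisfies $\mathsf{DC}_\lambda+\mathsf{AC}_{\rm WO}$.*

*Proof.* Let $(x_\xi)_{\xi<\lambda}\in W[G]$ be a sequence from $N$. Subsets of $U$ of size $\lambda$ are bounded, so in $W[G]$ we can write $x_\xi=\Phi(e_u,s_\xi)$ with one $u$ and with all $s_\xi\in W$. By the countable chain condition, $(s_\xi)_{\xi<\lambda}$ has a name involving at most $\lambda$ points. It therefore belongs to $W[e_v]\subseteq N$ for some $v$. This proves closure. Since $W[G]\models\mathsf{ZFC}$, closure gives $\mathsf{DC}_\lambda$ in $N$.

Now let $(F_\xi)_{\xi<\theta}=\Phi(e_z,s_0)$ be a family of nonempty sets. We use this expression as its name. Fix $z'\succ z$. We claim that each $F_\xi$ has an element definable over $e_{z'}$.

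Work below a condition in $G$ forcing $F_\xi\neq\emptyset$. Densely many conditions $q$ force $\Phi(\dot e_u,\check s)\in F_\xi$ for some $u$ and $s$. Given such a $q$, choose $w\succeq u,z$ with $\operatorname{supp}q\subseteq A_w$. Let $v$ be $\preceq$-least among $z'$ and representatives of the points of $\operatorname{supp}q\setminus A_z$. Then $z\prec v$.

By Lemma 3(b), some $\pi$ fixes $z$ and has $\pi w\prec v$. The supports of $q$ and $\pi q$ meet only inside $A_z$, so $q\cup\pi q$ is a condition by (†). By Lemma 4 it forces $\Phi(\dot e_{\pi u},\check s)\in F_\xi$, and $\pi u\preceq z'$. The claim follows by density.

Choose a set $S\in W$ that contains, for each $\xi$, some $s$ with $\Phi(e_{z'},s)\in F_\xi$. Well-order $S$ in $W$. Taking the least such $s$ defines a choice function in $N$. ∎

We need Neumann's separation lemma [3, §4.2]: *if a group acts with all orbits infinite and $K$ is finite, then $\pi K\cap K=\emptyset$ for some group element $\pi$.*

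**Lemma 6.** *Suppose all entries of $\bar a$ have sort at most $c$, and $r_a$ is definable over $(e_z,r_{\bar a})$. Then $a\in A_z$, or $a$ has sort at most $c$.*

*Proof.* Suppose instead that $a=[u]_b$ with $b\not\le c$, and that $z=uj$ with $j\in J$. Let $\Pi$ be the group of automorphisms fixing $z$ and every entry of $\bar a$.

We first show that the $\Pi$-orbit of $a$ is infinite. Choose $w\succeq u$ with all entries of $\bar a$ in $A_w$, and write $u=wm$. Let $h\in H_c$ satisfy $hj=j$. By (M3), choose $h'\in H_c$ with $h'm=mh$. By Lemma 3(a), choose $\pi$ with $\pi w=wh'$. Then $\pi u=uh$ and $\pi z=uhj=z$.

Each entry of $\bar a$ has the form $[wn]_d$ with $d\le c$. It is fixed by $\pi$, because $h'n\in nH_c\subseteq nH_d$. Thus $\pi\in\Pi$ and $\pi a=[uh]_b$. By (M4) and (U1), infinitely many points arise in this way.

Let $p$ force that a given formula defines $r_a$ over $(e_z,r_{\bar a})$. Put $K=\operatorname{supp}p\cup\{a\}$, and let $K_0$ consist of the points of $K$ with finite $\Pi$-orbit. The pointwise stabilizer of $K_0$ has finite index in $\Pi$. It therefore acts with infinite orbits on the union of the infinite $\Pi$-orbits.

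Neumann's lemma gives $\pi\in\Pi$ fixing $K_0$ pointwise, with $\pi K\cap K=K_0$. By (†), $p\cup\pi p$ is a condition. By Lemma 4 it forces $r_a=r_{\pi a}$, although $\pi a\ne a$. This is impossible. ∎

## 4. Proof of Theorem A

Give $r_a$ the sort of $a$, and put
$$C_b=\{e(\mathrm{id},d):e\in E,\ 0<d\le b\},\qquad X_b=C_b^{<\omega}.$$
So $C_b$ is the set of the reals $r_a$ of sort at most $b$. We code finite sequences of reals by reals, using a fixed injection that sends the empty sequence to $0$.

For $0<d\le b$ and $m\in M$, the map
$$r_{[u]_b}\longmapsto r_{[um]_d}\tag{1}$$
is well defined by (M3). These maps are uniformly definable in $N$, since the graph of (1) is $\{(e(\mathrm{id},b),e(m,d)):e\in E\}$. When $m=\mathrm{id}$ we call (1) *restriction to $d$*. By (M3) and (U1):

> **(‡)** If $d=d_1\vee\dots\vee d_k$ with all $d_i\ne0$, then a real of sort $d$ is determined by its restrictions to $d_1,\dots,d_k$.

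If $b\ne0$, then $\lambda\le C_b$ in $N$, by Lemma 5. Hence $C_b\cup S\approx C_b$ whenever $S\le\lambda$.

**Proof of (F1).** The equations $X_0=\{0\}$ and $X_b\cap X_c=X_{b\wedge c}$ are clear. For products, we may assume $b,c\ne0$.

If a set $C$ has distinct elements $x,y$, then the concatenation $(s,t)\mapsto x^{|s|}\,y\,s\,t$ injects $C^{<\omega}\times C^{<\omega}$ into $C^{<\omega}$. So $X_b\times X_c\le X_{b\vee c}$.

Conversely, send a real of sort $d\le b\vee c$ to its restrictions to $d\wedge b$ and $d\wedge c$, using a symbol $*$ when a meet is $0$. By distributivity and (‡), this injects $C_{b\vee c}$ into
$$(C_b\cup\{*\})\times(C_c\cup\{*\})\approx C_b\times C_c.$$
Applying it entrywise gives $X_{b\vee c}\le X_b\times X_c$. Now use the Cantor–Bernstein theorem.

**Proof of (F2).** Let $g$ be a partial surjection from $\theta\times X_D$ onto $X_b$, definable over $e_z$. Then $D\neq\emptyset$, so we may assume $b\ne0$. Take $a\notin A_z$ of sort $b$. We have $\langle r_a\rangle=g(\xi,x)$ for some $\xi<\theta$, $c\in D$ and $x\in X_c$. Lemma 6 gives $b\le c$.

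**Proof of clause 1.** Put $r\trianglelefteq r'$ if every $e\in E$ with $r'\in\operatorname{ran}e$ also has $r\in\operatorname{ran}e$. Then $r_{[u]_b}\trianglelefteq r_{[v]_d}$ if and only if $u\preceq v$.

Order $X$ by putting the empty sequence first, comparing other sequences by their $\trianglelefteq$-largest entries, and breaking ties by the lexicographic order of their codes. Every proper initial segment lies in some $(\operatorname{ran}e_u)^{<\omega}$, which has size $\lambda$ in $N$.

Now let $g=\Phi(e_z,s)$ be a partial function from $X$ to $\lambda^+$. In $W$, for each finite tuple $\bar a$, define
$$O(\bar a)=\{\xi<\lambda^+:\text{some }p\text{ forces that }\Phi(\dot e_z,\check s)\text{ is a function with value }\xi\text{ at }\dot r_{\bar a}\}.$$
This set is countable by the chain condition. By Lemma 4, $O(\pi\bar a)=O(\bar a)$ whenever $\pi z=z$.

Every tuple can be written as $([um_i]_{b_i})_{i<k}$, where $z=um$ for some $m$. By Lemma 3(a), two tuples with the same data $(m,(m_i,b_i)_{i<k})$ are conjugate by an automorphism fixing $z$. So in $W$ there are at most $\lambda$ distinct sets $O(\bar a)$. Their union has size at most $\lambda$ and includes $\operatorname{ran}g$. Hence $g$ is not onto $\lambda^+$.

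**Proof of clause 2.** The reals of $W$ give $\lambda^+\le\mathbb R$. Thus $X\times\lambda^+\le\mathbb R^2\approx\mathbb R$.

Every real of $W[G]$ is a Borel function, coded in $W$, of countably many of the $r_a$. The relevant points lie in a single $A_u$. So the real has the form
$$F\big(e_u(m_0,b_0),e_u(m_1,b_1),\dots\big),$$
where a code for $F$ and the sequence $(m_i,b_i)_{i<\omega}$ belong to $W$. There are $\lambda^+$ such data in $W$. Hence $\mathbb R\le^*E\times\lambda^+$ in $N$. Finally, $e\mapsto\langle e(\mathrm{id},1)\rangle$ injects $E$ into $X$, because $H_1$ is trivial.

**Proof of clause 3.** We may assume $Z\subseteq X_b$. Let $g:Z\to X_c$ be an injection definable over $e_z$. Every entry of an $x\in Z$ is definable over $(e_z,g(x))$. By Lemma 6,
$$Z\subseteq(C_{b\wedge c}\cup\operatorname{ran}e_z)^{<\omega}.$$
The set on the right is equipotent with $X_{b\wedge c}$ if $b\wedge c\ne0$, and with $\lambda$ otherwise.

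**Proof of clause 4.** Uniqueness follows from (F2). For existence, let $Z=\Phi(e_z,s)$, and use this expression as its name. For $x\in X$, let $\sigma(x)$ be the join of the sorts of the entries of $x$ outside $\operatorname{ran}e_z$. Put
$$D=\{b\in L:b\le\sigma(x)\text{ for some }x\in Z\}.$$
From each $x\in Z$, delete the entries in $\operatorname{ran}e_z$, and record their positions and values. This gives $Z\le\lambda\times X_D$. It remains to prove $X_D\le^*\lambda\times Z$.

*Claim. For all $x\in Z$ and $y\in U$, there is $x'\in Z$ such that the sorts of the entries of $x'$ outside $\operatorname{ran}e_y$ have join at least $\sigma(x)$.*

Let $x=r_{\bar a}$, and assume $\sigma(x)\ne0$. Let $p\in G$ force $\dot r_{\bar a}\in Z$, and let $q\le p$. Choose $w\succeq y,z$ with $\operatorname{supp}q\subseteq A_w$. Consider the points outside $A_z$ that occur in $\bar a$ or in $\operatorname{supp}q$, and let $v$ be $\preceq$-least among their representatives.

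By Lemma 3(b), some $\pi$ fixes $z$ and has $\pi v\succ w$. It moves all the points just considered outside $A_w$. By (†), $q\cup\pi q$ is a condition, and it forces $\dot r_{\pi\bar a}\in Z$. Since $\pi$ preserves sorts, the claim follows by density.

Now let $x''\in X_{\sigma(x)}$ with $x\in Z$. Choose $y$ such that all entries of $x''$ lie in $\operatorname{ran}e_y$, and take $x'$ from the claim. Let $r_{[u_i]_{b_i}}$, $i<k$, be the entries of $x'$ outside $\operatorname{ran}e_y$.

Consider an entry $r_{[t]_d}$ of $x''$. Since $t\preceq y\prec u_i$, we can write $t=u_im_i$. Its restrictions to the nonzero meets $d\wedge b_i$ are therefore obtained from entries of $x'$ by the maps (1). Since $d=\bigvee_i(d\wedge b_i)$, they determine $r_{[t]_d}$ by (‡).

Thus one rule, definable from $E$, recovers $x''$ from $x'$ and a finite list of elements of $M$, $L$ and $\omega$. There are $\lambda$ such lists, so $X_D\le^*\lambda\times Z$. This completes the proof of Theorem A. ∎

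## 5. Finite factorizations: proof of Theorem B(a)

Every finite distributive lattice embeds in some $\mathcal P(n)$ with its bounds preserved. Conditions (F1) and (F2) pass to such sublattices. So we take $L=\mathcal P(n)$, with $n\geq1$.

We add $n$ blocks of Cohen reals, together with a generic injection that splits every real into $n$ components, one from each block. The injection is added by a poset of names, as in Laver's termspace forcing. Amalgamating conditions over mutually generic extensions, as we do below, is a familiar idea from [10].

### Ranks of reals

Let $V$ be a countable transitive model of ZFC. In $V$, let $\mathbb P$ be the poset of finite partial functions $n\times\omega_1\times\omega\to2$. For $s\in\omega_1^n$, let $\mathbb P_s$ consist of the conditions that use only coordinates $(i,\xi,k)$ with $\xi<s(i)$. For a generic $G$, put $G_s=G\cap\mathbb P_s$. We order $\omega_1^n$ coordinatewise.

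Every real of $V[G]$ belongs to some $V[G_s]$. By mutual genericity, a real in $V[G_s]\cap V[G_{s'}]$ belongs to $V[G_{\min(s,s')}]$. Since $n$ is finite, each real $r$ has a least $s$ with $r\in V[G_s]$. Call it $\rho(r)$. We identify finite tuples of reals with their interleavings. The rank of a tuple is then the coordinatewise maximum of the ranks of its entries.

Put
$$Z_i=\{r:\rho(r)(k)=0\text{ for all }k\ne i\},\qquad Y=\prod_{i<n}Z_i,$$
$$D_s=\{r\in\mathbb R:\rho(r)=s\},\qquad Y_s=\{y\in Y:\rho(y)=s\}.$$
Both $D_s$ and $Y_s$ belong to $V[G_s]$. The set $Y_s$ is uncountable there. To see this, take as $i$-th component a real coding the $i$-th block of $G_s$, interleaved with an arbitrary real of $V$.

### The generic injection

In $V$, let $\mathbb S_s$ be the set of $\mathbb P_s$-names for countable partial injections $D_s\to Y_s$, modulo forced equality. Order it by forced reverse inclusion. Let $\mathbb S$ be the countable support product of the $\mathbb S_s$. It is $\sigma$-closed, since we can take names for unions.

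Let $K\times G$ be generic for $\mathbb S\times\mathbb P$. The forcing $\mathbb S$ adds no countable sequences, and $\mathbb P$ is ccc in $V[K]$. So every real of $V[K][G]$ has a countable $\mathbb P$-name in $V$. Put
$$F=\bigcup\{f(s)^{G_s}:f\in K,\ s\in\omega_1^n\}.$$
This is a partial injection $\mathbb R\to Y$, because the $D_s$ are pairwise disjoint and so are the $Y_s$.

It is total. Indeed, let $\dot r$ be a $\mathbb P_s$-name for a real. Since $Y_s$ is uncountable, the maximal principle lets us extend any condition to an $f$ with
$$\Vdash_{\mathbb P_s}\ \dot r\in D_s\to\dot r\in\operatorname{dom}f(s).$$

Let $N=\mathrm L(\mathbb R,\rho,F)$, computed in $V[K][G]$. There is a surjection $\Psi:\mathrm{Ord}\times\mathbb R\to N$, definable in $N$ from $\rho$ and $F$.

The model $N$ satisfies DC, by the usual argument. Given a total relation in $N$, choose in $V[K][G]$ a chain $y_k=\Psi(\xi_k,r_k)$, where $\xi_k$ is the least ordinal that gives a legal next term with the real $r_k$. The sequence $(r_k)$ is coded by a real, so it lies in $N$. The chain is definable from it.

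**Lemma 7.** *If a real $y$ is definable in $N$ from $\rho$, $F$, ordinals and a real $x$, then $\rho(y)\le\rho(x)$.*

*Proof.* Suppose $\alpha=\rho(x)(i)<\rho(y)(i)$. In $V$, choose a $\mathbb P_{\rho(x)}$-name $\dot x$ for $x$ and a nice $\mathbb P$-name $\dot y$ for $y$. Let $(f,p)$ force that the given formula defines $\dot y$ from $\dot x$, and that $\rho(\dot y)(i)>\alpha$.

Every function $t:n\times\omega_1\times\omega\to2$ in $V$ gives an automorphism $\pi_t$ of $\mathbb P$, by addition modulo $2$. It preserves each $\mathbb P_s$, and $V[(\pi_tG)_s]=V[G_s]$. So it leaves $\rho$, $D_s$ and $Y_s$ unchanged. Acting on names, it induces an automorphism of $\mathbb S\times\mathbb P$. This automorphism also leaves $F$ and $N$ unchanged, because $(\pi_t\tau)^{\pi_tG}=\tau^G$.

In $V$, choose a countable set $\mathcal T$ of nice $\mathbb P$-names for reals that contains $\dot y$ and has the following property. For each $s$ in the support of $f$, it is forced that every element of $\operatorname{dom}f(s)\cup\operatorname{ran}f(s)$ is the value of a name in $\mathcal T$. Choose a countable $\delta>\alpha$ such that $p$ and the names in $\mathcal T$ use only coordinates in $n\times\delta\times\omega$. Put $I=\{i\}\times[\alpha,\delta)\times\omega$.

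Still in $V$, take a countable transitive model $\mathfrak M$ of ZFC without Power Set that contains $\delta$ and $\mathcal T$. Choose $t\in V$ that is Cohen generic over $\mathfrak M$ on $I$, and vanishes on $\operatorname{dom}p$ and outside $I$. We claim that, for all $\sigma,\tau\in\mathcal T$,
$$\Vdash_{\mathbb P}\quad\sigma=\pi_t\tau\ \to\ \rho(\sigma)(i)\le\alpha.\tag{2}$$

Take any $V$-generic filter for $\mathbb P$. Write its part on $n\times\delta\times\omega$ as $(g,h)$, where $h$ is the part on $I$. The pair $(g,h)$ is generic over $\mathfrak M[t]$, so $(g,h,t)$ is product generic over $\mathfrak M$. Hence so is $(g,h,h+t)$. The value of $\sigma$ lies in $\mathfrak M[g,h]$, and that of $\pi_t\tau$ lies in $\mathfrak M[g,h+t]$. If the values agree, they lie in $\mathfrak M[g]\subseteq V[g]$. This proves (2).

Now $f$ and $\pi_tf$ are compatible. If $s(i)\le\alpha$, then $\pi_tf(s)=f(s)$. If $s(i)>\alpha$, then by (2) the injections $f(s)$ and $\pi_tf(s)$ are forced to have disjoint domains and disjoint ranges, so their union is a partial injection.

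Also $\pi_tp=p$ and $\pi_t\dot x=\dot x$. A common extension of $(f,p)$ and $(\pi_tf,p)$ therefore forces $\dot y=\pi_t\dot y$. By (2) it forces $\rho(\dot y)(i)\le\alpha$, a contradiction. ∎

For $S\subseteq n$, let $X_S$ consist of the tuples in $Y$ whose components outside $S$ are $0$. Interleaving gives $Z_i\times Z_i\approx Z_i$, so (F1) holds.

For (F2), let $g\in N$ be a partial surjection from $\theta\times\bigcup_{T\in D}X_T$ onto $X_S$. It is definable from $\rho$, $F$, ordinals and a real $z$. Choose $y\in X_S$ with $\rho(y)(i)>\rho(z)(i)$ for every $i\in S$. Write $y=g(\xi,x)$, where $x\in X_T$ and $T\in D$. By Lemma 7, $\rho(y)\le\max(\rho(z),\rho(x))$. Since $\rho(x)$ vanishes outside $T$, we get $S\subseteq T$.

Finally, $F$ and interleaving give $\mathbb R\le Y\le\mathbb R$. Transport the family along a bijection $Y\to\mathbb R$ that sends the zero tuple to $0$. This proves Theorem B(a). ∎

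## 6. No infinite factorization: proof of Theorem B(b)

Work in $\mathsf{ZF}+\mathsf{AC}_\omega$. We use König's diagonal argument in this form: *if $\mathbb R=\bigcup_nE_n$, then some $E_n$ maps onto $\mathbb R$.* To prove it, identify $\mathbb R$ with $\mathbb R^\omega$. If the $n$-th projection of $E_n$ omitted a real $r_n$ for every $n$, then $(r_n)_n$ would lie in no $E_n$.

Suppose, towards a contradiction, that no $X_b$ with $b\ne1$ maps onto $\mathbb R$. Since $X_b\times X_1\approx X_1$, each $X_b$ is nonempty and injects into $\mathbb R$.

The algebra $B$ has a countably infinite subalgebra, and hence has pairwise disjoint nonzero elements $b_*,b_0,b_1,\dots$. Put
$$Z=X_{b_*},\qquad A_n=X_{b_n},\qquad T_n=X_{\neg(b_*\vee b_0\vee\dots\vee b_{n-1})}.$$
Regard $Z$ as a subset of $\mathcal P(\omega)$. We have $Z\times T_0\approx\mathbb R$.

Choose bijections $T_n\to A_n\times T_{n+1}$. Iterating them assigns to each $t\in T_0$ coordinates $t(n)\in A_n$. It also gives bijections
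$$Z\times T_0\approx C_n\times A_n,\qquad\text{where } C_n=Z\times A_0\times\dots\times A_{n-1}\times T_{n+1}\approx X_{\neg b_n}.\tag{3}$$
The $A_n$-component of $(S,t)$ is $t(n)$.

Let $\Sigma=\prod_n(A_n\sqcup\{*\})$. By countable choice, $\Sigma\le\mathbb R^\omega\approx\mathbb R$. Fix an injection $(\iota_0,\iota_1):\Sigma\to Z\times T_0$. For $S\in Z$ and $t\in T_0$, let $t|S\in\Sigma$ have value $t(n)$ at $n\in S$, and value $*$ elsewhere. Define
$$W_n=\{\iota_1(t|S):t\in T_0,\ S\in Z,\ n\notin S\},$$
$$B_n=\{\sigma(n):\sigma\in\Sigma,\ \iota_1(\sigma)\in W_n\},$$
$$E_n=\{(S,t)\in Z\times T_0:t(n)\in B_n\}.$$

When $n\notin S$, the sequence $t|S$ depends only on the $C_n$-component of $(S,t)$ in (3). So $W_n\le^*C_n$. Since $(\iota_0,\iota_1)$ is injective, $B_n\le^*Z\times W_n$. Hence
$$E_n\le C_n\times B_n\le^*C_n\times Z\times C_n\approx X_{\neg b_n}.$$
Thus no $E_n$ maps onto $\mathbb R$, and the $E_n$ do not cover $Z\times T_0$. Fix $t\in T_0$ with $t(n)\notin B_n$ for every $n$.

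Let $S\in Z$ and $w=\iota_1(t|S)$. If $n\notin S$, then $w\in W_n$ by definition. If $n\in S$, then $(t|S)(n)=t(n)\notin B_n$, so $w\notin W_n$. Therefore
$$S=\{n:w\notin W_n\}.$$
So the map $w\mapsto\{n:w\notin W_n\}$ sends $T_0$ onto a superset of $Z$. It follows that
$$\mathbb R\approx Z\times T_0\le^*T_0\times T_0\approx X_{\neg b_*},$$
a contradiction. ∎

## 7. Proof of Theorem C

The last step of this proof, filling cuts by canonically chosen reals, is inspired by Lubarsky's work on completeness of countable lattices of constructibility degrees [11]; see also [12].

Work in $\mathsf{ZF}+\mathsf{AC}_\omega$, so that $\omega_1$ is regular. Let $f:\mathbb R\to X\times\theta$ be injective. Suppose that $\omega_1\not\le^*X$ and that $\mathbb R$ is not well-orderable.

**Step 1: $\omega_1\le\mathbb R$.** Otherwise each fibre $\{\xi:(x,\xi)\in\operatorname{ran}f\}$ has countable order type. The set of these order types is an image of $X$, so it is bounded by some $\gamma<\omega_1$. Then $\mathbb R\le X\times\gamma$, and hence $\omega_1\le^*\mathbb R\le^*X\times\omega$. But each $X\times\{n\}$ has countable image in $\omega_1$. This contradicts regularity.

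Fix an injection $h:\omega_1\to2^\omega$ each of whose values has infinitely many $1$s.

**Step 2: degrees.** Write $r\sqsubseteq s$ if the real $r$ is ordinal definable from $f$, $h$ and the real $s$. Let $\sqsubset$ be the strict part of this preorder, and call its equivalence classes *degrees*. If $f(r)$ and $f(s)$ have the same first coordinate, then $r$ and $s$ have the same degree. So a subset of $X$ maps onto the set of degrees. This gives:

(i) Every function from the degrees to $\omega_1$ is bounded.

The set $\{r:r\sqsubseteq s\}$ has a canonical well-order, uniformly definable from $f,h,s$. So the set of degrees below $s$ is well-orderable. By (i):

(ii) There are only countably many degrees below any real.

Since $\mathbb R$ is not well-orderable, there is no largest degree. Using countable choice and joins of reals:

(iii) Every countable set of degrees has a strict upper bound.

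**Step 3: a relation with interpolation.** For $\alpha<\omega_1$, define recursively
$$r\sqsubset_\alpha s\iff r\sqsubset s\ \text{ and }\ \forall\beta<\alpha\ \exists t\ (r\sqsubset_\beta t\sqsubset_\beta s).$$
These relations depend only on degrees, and they shrink as $\alpha$ grows. By induction, $r\sqsubset_\alpha s\sqsubseteq s'$ implies $r\sqsubset_\alpha s'$.

For every $r$ and every $\alpha<\omega_1$ there is $s$ with $r\sqsubset_\alpha s$. Indeed, by induction, for each $\beta<\alpha$ choose $t_\beta,s_\beta$ with $r\sqsubset_\beta t_\beta\sqsubset_\beta s_\beta$. Then use (iii) to take $s$ strictly above $r$ and all the $s_\beta$.

Write $r\ll s$ if $r\sqsubset_\alpha s$ for all $\alpha<\omega_1$. Such a pair exists. Otherwise, fix $r$ and send the degree of $s$ to the least $\alpha$ for which $r\sqsubset_\alpha s$ fails. This function is unbounded in $\omega_1$, contrary to (i).

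If $r\ll s$, then $r\ll t\ll s$ for some $t$. Otherwise, for each of the countably many degrees of reals $t\sqsubseteq s$, the statement $r\sqsubset_\beta t\sqsubset_\beta s$ fails from some $\beta<\omega_1$ on. By regularity a single $\beta$ works for all of them, contradicting $r\sqsubset_{\beta+1}s$.

Let $\mu(r,s)$ be the least such $t$ in the canonical well-order of $\{t:t\sqsubseteq s\}$. The function $\mu$ is definable from $f$ and $h$.

**Step 4: too many degrees.** Fix $r\ll s$. For $z\in\operatorname{ran}h$, put $(r^z_0,s^z_0)=(r,s)$, and define
$$t^z_n=\mu(r^z_n,s^z_n),\qquad
(r^z_{n+1},s^z_{n+1})=\begin{cases}(r^z_n,t^z_n)&\text{if }z(n)=0,\\ (t^z_n,s^z_n)&\text{if }z(n)=1.\end{cases}$$
Let $w_z$ be the canonical real coding the sequence $(r^z_n)_{n<\omega}$. For every $n$,
$$r^z_n\sqsubseteq w_z\sqsubseteq s^z_n.$$
The first inequality is clear. For the second, the finitely many reals $r^z_0,\dots,r^z_n$ are all $\sqsubseteq s^z_n$. The rest of the sequence is definable from $r^z_n,s^z_n,z,f,h$, and $z$ is ordinal definable from $h$.

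Suppose $z,z'\in\operatorname{ran}h$ first differ at $n$, with $z(n)=0$ and $z'(n)=1$. Choose $k>n$ with $z'(k)=1$. Then
$$w_z\sqsubseteq s^z_{n+1}=r^{z'}_{n+1}\sqsubseteq r^{z'}_k\sqsubset r^{z'}_{k+1}\sqsubseteq w_{z'}.$$
So the reals $w_z$ have $\aleph_1$ distinct degrees, all below $s$. This contradicts (ii). ∎
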